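\documentclass{amsart}
\usepackage{fullpage,amssymb}

\title{Elliptic Selberg transformations with arbitrarily many free parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\II}{I\!I}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Van de Bult proved a transformation between elliptic Selberg integrals of different dimensions in which four parameters are free, up to a balancing condition, and the others come in pairs. We show that if $t^{K+1}=pq$ for a positive integer $K$, then any larger even number of parameters may be free. This implies van de Bult's theorem for every $t$, and it gives identities conjectured for symplectic and orthogonal groups. We also prove the analogous transformation of type $A$, and with it the equality of superconformal indices predicted by Kutasov--Schwimmer duality.
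\end{abstract}

\maketitle

\section{Introduction}
Few transformations are known that change the dimension of an elliptic hypergeometric integral. The basic ones are the elliptic Dixon transformations of Rains \cite{Rtrafo}. For integrals of Selberg type, van de Bult \cite{vdB} proved a transformation conjectured in \cite{REL,SV}. His integrals have four parameters that are subject only to a balancing condition, together with $k$ pairs of parameters with product $pq/t$.

Since then, Rains \cite{Rkernel} has developed the interpolation kernel, which underlies the case of equal dimensions, and Amariti and Mantegazza \cite{AM} have rederived van de Bult's identity by physical methods. Rains and Rosengren \cite{RR} proved a transformation of type $A$ in which all parameters come in pairs. A second family of conjectures \cite{DO,SV,SV2} comes from the dualities of Kutasov and Schwimmer \cite{KS}, Intriligator \cite{Int}, and Leigh and Strassler \cite{LS}. Here there are many free parameters and no pairs, and $t^{K+1}=pq$. Benvenuti, Comi, Pasquetti and Sacchi \cite{BCPS} derived Intriligator's symplectic case from the Dixon transformation; see also \cite{HK}. The original Kutasov--Schwimmer case, of type $A$, has remained open. It was checked at large rank in \cite{DO}. Huang, Ren and Wang \cite{HRW} recently proved it for one family with two flavors, and on the locus $p=q^K$.

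Our main result, Theorem \ref{thmmain}, allows $2F$ free parameters and $k$ pairs at the same time, in all dimensions. For $F=2$ it gives van de Bult's theorem, for $K=1$ it is the Dixon transformation, and for $k=0$ it is the identity of \cite{BCPS}. The general case appears to be new. The pairs are useful: by specializing them we obtain three more of the conjectured identities. Theorem \ref{thmA} is the corresponding result of type $A$, and its case $k=0$ is the Kutasov--Schwimmer identity. We do not treat odd orthogonal groups or the dualities with two tensors.

The two proofs are different. The first uses a chain of $K$ Dixon transformations, as in \cite{BCPS}. We obtain the chain from the interpolation kernel, and we identify its outcome by a completeness argument modeled on \cite[Section 5]{RR}. We then lower the dimensions by the limit used in \cite{vdB}. The second proof expands both sides in residues. Expansions of this kind are familiar in physics \cite{Yos,HP}. The point here is that the integrand has Gaussian decay, so that the residues determine the integral.

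Section \ref{secprelim} fixes notation and collects the known results that we use. Section \ref{secmain} contains the main theorem, Section \ref{secspecial} its special cases, and Section \ref{secA} the transformation of type $A$.

\section{Preliminaries}\label{secprelim}
We assume $0<|p|,|q|<1$ and $|pq|<|t|<1$, and we put $s=pq/t$ and $\sigma=\sqrt t$. We write $\T$ for the unit circle and $\N=\{0,1,\dots\}$. Let $(u;p)=\prod_{i\geq0}(1-up^i)$, $\theta(u)=\theta(u;p)=(u;p)(p/u;p)$, $\kappa=(p;p)(q;q)$, and
\[
\Gamma(u)=\prod_{i,j\geq 0}\frac{1-p^{i+1}q^{j+1}/u}{1-p^iq^ju}.
\]
Then
\[
\Gamma(qu)=\theta(u)\Gamma(u),\qquad \Gamma(u)\Gamma(pq/u)=1,\qquad
\frac1{\Gamma(u^{\pm1})}=\theta(u;p)\theta(1/u;q),\qquad \lim_{u\to1}(1-u)\Gamma(u)=\frac1\kappa,
\]
where $\pm$ indicates a product over both signs.

We work with unordered lists of nonzero complex numbers. For lists $A$ and $B$, let $A+B$ be their concatenation, $AB$ the list of all products $ab$, $\bar A$ the list of reciprocals, $\Lambda^2A=(a_ia_j)_{i<j}$, and $\Pi A$ the product of all entries. We put $\Gamma[A]=\prod_{a\in A}\Gamma(a)$ and $\Gamma[A-B]=\Gamma[A]/\Gamma[B]$. The reflection equation becomes
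\begin{equation}\label{eqrefl}
\Gamma[A+pq\bar A]=1.
\end{equation}
In Sections \ref{secprelim}--\ref{secspecial}, a vector $z$ of variables has the associated list $Z=(z_1^{\pm1},\dots,z_n^{\pm1})$, and likewise for other letters. Note that $\Gamma[t\Lambda^2Z]=\Gamma(t)^n\prod_{i<j}\Gamma(tz_i^{\pm1}z_j^{\pm1})=1/\Gamma[s\Lambda^2Z]$.

Our integrals of types $BC$ and $A$ are
\begin{align*}
\II_n(U)&=\int\Gamma[t\Lambda^2Z+UZ]\,d\mu_n(z), &
d\mu_n(z)&=\frac{\kappa^n}{2^nn!}\prod_{i<j}\frac1{\Gamma(z_i^{\pm1}z_j^{\pm1})}\prod_{i=1}^n\frac{dz_i}{2\pi i z_i\,\Gamma(z_i^{\pm2})},\\
J_n^{\ell}(A,B)&=\int\Phi(z)\,(\Pi z)^\ell\prod_{i=1}^n\frac{dz_i}{2\pi iz_i}, &
\Phi(z)&=\frac{\kappa^n}{n!}\,\frac{\Gamma[tz\bar z+A\bar z+Bz]}{\prod_{i\neq j}\Gamma(z_i/z_j)},
\end{align*}
where $\ell\in\mathbb Z$. The contour is $\T^n$ when all parameters lie in the open unit disc.

Both integrals extend meromorphically \cite[Section 10]{Rtrafo}. The extension is given by integrating every variable over $\partial\Omega$, for any \emph{admissible} $\Omega$. This means a bounded open neighborhood of $0$ with piecewise smooth boundary, whose closure is mapped into $\Omega$ by multiplication by $p$, by $q$ and by $t$, and which satisfies one more condition. For $\II_n(U)$, it must contain $U$, and $1/\Omega$ must be its exterior. For $J_n^\ell(A,B)$, it must contain $A$, and its closure must miss $\bar B$. Thus singularities occur only where a product $uu'$ with $u,u'\in U$, respectively $ab$ with $a\in A$, $b\in B$, lies in $t^{-\N}p^{-\N}q^{-\N}$.

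\begin{thm}[Rains \cite{Rtrafo}]\label{thmdixon}
If $U$ has $2n+2m+4$ entries, all with $|pq|^{1/2}<|u|<1$, and $\Pi U=(pq)^{m+1}$, then
\[
\int_{\T^n}\Gamma[UZ]\,d\mu_n(z)=\Gamma[\Lambda^2U]\int_{\T^m}\Gamma[\sqrt{pq}\,\bar UW]\,d\mu_m(w).
\]
\end{thm}

The next result is \cite[Theorem 3.1]{RR}, after taking Fourier coefficients with respect to $\Pi z$.

\begin{thm}[Rains and Rosengren]\label{thmRR}
If $x$ has $2n$ entries, then $J_n^\ell(x,s\bar x)=(s^{-n}\,\Pi x)^\ell\,J_n^\ell(s\bar x,x)$.
\end{thm}

We need the following properties of the interpolation kernel.

\begin{thm}[Rains {\cite[Sections 2 and 3]{Rkernel}}]\label{thmkernel}
There are meromorphic functions $\cK_c(x;y)=\cK^{(n)}_c(x;y;t)$ of $c$, $t$ and $x,y\in(\mathbb C^*)^n$, symmetric under $x\leftrightarrow y$, with $\cK^{(0)}_c=1$ and
\begin{align}
\cK^{(n)}_c(x;y,v)&=\frac{\Gamma[cv^{\pm1}X]}{\Gamma(c^2)\Gamma[t\Lambda^2X]}\int\cK^{(n-1)}_{c/\sigma}(z;y)\,\Gamma\Bigl[\sigma XZ+\frac{pq}{c\sigma}v^{\pm1}Z\Bigr]d\mu_{n-1}(z),\label{eqbranch}\\
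\cK_c(x;y;s)&=\Gamma[t\Lambda^2X+t\Lambda^2Y]\,\cK_c(x;y;t),\label{eqts}\\
\cK_{\sqrt s}(x;y)&=\Gamma[\sqrt s\,XY].\label{eqcauchy}
\end{align}
Moreover, if $U=(u_0,u_1)$ and $u_0u_1c^2d^2=pq$, then
\begin{equation}\label{eqbraid}
\int\cK_c(x;z)\cK_d(z;y)\,\Gamma[t\Lambda^2Z+UZ]\,d\mu_n(z)=\Gamma[cUX+dUY]\,\cK_{cd}(x;y).
\end{equation}
The integrals are continued from parameters for which the unit torus separates the poles.
\end{thm}

Equations \eqref{eqts} and \eqref{eqcauchy} give
\begin{equation}\label{eqKdixon}
\cK_\sigma(x;y)=\Gamma[\sigma XY+s\Lambda^2X+s\Lambda^2Y].
\end{equation}
We will specialize $c$ and $t$ simultaneously, so we must rule out points of indeterminacy.

\begin{lemma}\label{lemreg}
Let $\mathcal D$ be the set of $(c,t)$ with $|pq|<|c|^2<1$ and $|pq|<|t|<1$. The kernel is holomorphic near $\mathcal D\times\T^{2n}$. Hence \eqref{eqbraid} holds with contour $\T^n$ whenever $x,y\in\T^n$, $|u_0|,|u_1|<1$ and $(c,t),(d,t),(cd,t)\in\mathcal D$.
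\end{lemma}
\begin{proof}
We use induction on $n$. On the part of $\mathcal D$ where $|c|^2<|t|$, the right side of \eqref{eqbranch} with contour $\T^{n-1}$ is holomorphic by the induction hypothesis. By \eqref{eqts}, the kernel is then also holomorphic on the part where $|c|^2<|s|$. The union of these two parts is a connected Reinhardt domain whose logarithmically convex hull is $\mathcal D$. The Laurent series of the kernel in $(c,t)$ therefore converges on $\mathcal D$, locally uniformly for $x,y$ near $\T^n$. The last claim follows by analytic continuation.
\end{proof}

Finally, we record the first pole of $\II_n$.

\begin{lemma}\label{lemres}
Let $n\geq1$. Consider a point with $u_0u_1=1$ that lies on none of the other singular hypersurfaces described above. There $\II_n((u_0,u_1)+U)/\Gamma(u_0u_1)$ is holomorphic, with value
\[
\Gamma(t)\,\Gamma[(u_0,u_1)U]\,\II_{n-1}((tu_0,tu_1)+U).
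\]
\end{lemma}
\begin{proof}
Take $u_0$ generic with $|u_0|$ slightly larger than $1$, and take the other parameters in the unit disc. Move the contours to $\T$, collecting the residues at $z_i=u_0^{\pm1}$. Once one variable is fixed there, these poles are cancelled for the others. So $\II_n$ equals an integral over $\T^n$, which is regular at $u_0u_1=1$, plus
\[
\Gamma(t)\,\frac{\Gamma(u_0u_1)\Gamma(u_1/u_0)\Gamma[u_0^{\pm1}U]}{\Gamma(u_0^{-2})}\,\II_{n-1}((tu_0,t/u_0,u_1,pqu_0)+U).
\]
This proves the claim on an open part of the hypersurface $u_0u_1=1$. The rest follows by continuation.
\end{proof}

\section{The main theorem}\label{secmain}

\begin{thm}\label{thmmain}
Let $K\geq1$, $F\geq2$ and $k,m,n\geq0$ be integers, and let $T=(t_1,\dots,t_{2F})$ and $V=(v_1,\dots,v_{2k})$. Suppose that
\[
t^{K+1}=pq,\qquad m+n=k+K(F-2),\qquad t_1\cdots t_{2F}=t^{F+m-n},\qquad v_{2i-1}v_{2i}=\frac{pq}t\quad(1\leq i\leq k).
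\]
Then
\begin{equation}\label{eqmain}
\II_n(T+V)=\Gamma[TV]\prod_{j=0}^{K-1}\Gamma[t^j\Lambda^2T]\cdot\II_m(t\bar T+V).
\end{equation}
The contours are unit circles if $|t|<|t_r|<1$ and $|v_i|<1$. In general this is an identity of meromorphic functions.
\end{thm}

For $F>2$, some relation between $t$ and $pq$ is unavoidable. Indeed, an integral $\II_n(U)$ with $2M$ parameters is balanced when $t^{2n-2}\Pi U=(pq)^{M-2}$, and both sides of \eqref{eqmain} can be balanced only if $(pq/t)^{2(F-2)}=t^{2(m+n-k)}$.

In this section $\sqrt s=\sigma^K$ and $\sqrt{pq}=\sigma^{K+1}$. The kernel $\cK_{\sigma^K}$ is a product by \eqref{eqcauchy}, and by \eqref{eqbraid} it is also a composition of $K$ kernels $\cK_\sigma$. Comparing the two descriptions gives the following lemma.

\begin{lemma}\label{lemchain}
Let $x,z\in\T^n$ and $y_1,\dots,y_{K-1}\in\T$. Put $Y_j=(y_j^{\pm1})$, $Y=Y_1+\dots+Y_{K-1}$, $z^{(0)}=z$ and $z^{(K)}=x$, and let $Z_j$ be the list of $z^{(j)}$. Then
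\[
\Gamma[t\Lambda^2Z+\sigma^K(X+Y)Z]=\int\prod_{j=1}^K\Gamma[\sigma Z_{j-1}Z_j+s\Lambda^2Z_j]\prod_{j=1}^{K-1}\Gamma[\sigma^{K-j}Y_jZ_j+\sigma^{K+j+1}Y_jZ_{j+1}]\,d\mu_n(z^{(j)}),
\]
where all contours are unit circles.
\end{lemma}
\begin{proof}
For $1\leq j<K$, apply \eqref{eqbraid} with $c=\sigma^j$, $d=\sigma$ and $U=\sigma^{K-j}Y_j$, which Lemma \ref{lemreg} allows. By \eqref{eqKdixon} and \eqref{eqrefl},
\begin{multline*}
\Gamma[\sigma^KY_jZ]\,\cK_{\sigma^{j+1}}(z;z^{(j+1)})\\
=\Gamma[s\Lambda^2Z_{j+1}+\sigma^{K+j+1}Y_jZ_{j+1}]\int\cK_{\sigma^j}(z;z^{(j)})\,\Gamma[\sigma Z_jZ_{j+1}+\sigma^{K-j}Y_jZ_j]\,d\mu_n(z^{(j)}).
\end{multline*}
Iterate this, using \eqref{eqKdixon} at the start and \eqref{eqcauchy} at the end.
\end{proof}

The proof of the theorem has three steps. For $m=n$, we first write the left side of \eqref{eqmain} as an integral against a weight that does not depend on $T$. We then identify this weight at a value of $T$ for which the theorem is trivial. Finally we lower the dimensions.

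\begin{proof}[Proof of Theorem \ref{thmmain}]
\emph{Step 1.} Let $N\geq0$ and $m=n=K(F-1)+N-1$, so that $k=n+K-1+N$. Assume $|t|<|t_r|<1$, and take
\[
V=\sigma^K(X+Y+W_0),
\]
with $X$ and $Y$ as in Lemma \ref{lemchain} and $w^{(0)}\in\T^N$. Insert that lemma into $\II_n(T+V)$. We apply Theorem \ref{thmdixon} to $z^{(0)},z^{(1)},\dots,z^{(K-1)}$ in turn, replacing $z^{(j)}$ by a new vector $w^{(j+1)}$ with list $W_{j+1}$. Let $Y_0$ be empty.

We claim that when the turn of $z^{(j)}$ comes, it appears only in $\Gamma[U_jZ_j]\,d\mu_n(z^{(j)})$, where
\[
U_j=\sigma^jT+\sigma^KW_j+\sigma^{K-j}Y_j+\sigma Z_{j+1},
\]
and that $w^{(j)}$ has $m_j=N-1+j(F-1)$ components for $j\geq1$. This is clear for $j=0$. Suppose it holds for $j$. Then $U_j$ has $2n+2m_{j+1}+4$ entries, and $\Pi U_j=(pq)^{m_{j+1}+1}$. All entries have modulus strictly between $|\sigma|^{K+1}$ and $1$. So Theorem \ref{thmdixon} applies. The parameters of $w^{(j+1)}$ are
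\[
\sigma^{K+1}\bar U_j=\sigma^{K+1-j}\bar T+\sigma W_j+\sigma^{j+1}Y_j+\sigma^KZ_{j+1}.
\]
Since $\Gamma[\sigma^{K+1}W_jZ_{j+1}]=1$, the factor in front is
\begin{multline*}
\Gamma[\Lambda^2U_j]=\Gamma[t^j\Lambda^2T+\sigma^KTY_j]\;\Gamma[s\Lambda^2W_j+t^{K-j}\Lambda^2Y_j+\sigma^{2K-j}Y_jW_j]\;\Gamma[\sigma^{j+1}TZ_{j+1}]\\
\times\Gamma[t\Lambda^2Z_{j+1}+\sigma^{K-j+1}Y_jZ_{j+1}]\;\Gamma[\sigma^{K+j}TW_j].
\end{multline*}
The fourth factor cancels $\Gamma[s\Lambda^2Z_{j+1}+\sigma^{K+j+1}Y_jZ_{j+1}]$ from Lemma \ref{lemchain}. This proves the claim for $j+1$. For $j\geq1$, the fifth factor cancels $\Gamma[\sigma^{K+2-j}\bar TW_j]$, which was produced at the previous turn. At every stage the integrand is continuous on a product of unit circles, so the order of integration is immaterial.

We have $m_K=n$. Writing $w=w^{(K)}$ and collecting the remaining factors, we find
\begin{equation}\label{equniv}
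\II_n(T+V)=\Gamma[TV]\prod_{j=0}^{K-1}\Gamma[t^j\Lambda^2T]\int_{\T^n}R(w)\,\Gamma[t\bar TW+\sigma^KXW]\,d\mu_n(w),
\end{equation}
where
\[
R(w)=\int\prod_{j=0}^{K-1}\Gamma[s\Lambda^2W_j+\sigma W_jW_{j+1}]\prod_{j=1}^{K-1}\Gamma(t^{K-j})\,\Gamma[\sigma^{2K-j}Y_jW_j+\sigma^{j+1}Y_jW_{j+1}]\,d\mu_{m_j}(w^{(j)}).
\]
The weight $R$ depends neither on $T$ nor on $x$.

\emph{Step 2.} To deduce \eqref{eqmain} from \eqref{equniv}, we must show that
\[
g(w)=R(w)-\Gamma[t\Lambda^2W+\sigma^K(Y+W_0)W]
\]
vanishes. Take $t_r=\sigma$ for all $r$. Then $t\bar T=T$, and the prefactor in \eqref{equniv} is $1$ by \eqref{eqrefl}. Hence
\begin{equation}\label{eqorth}
\int_{\T^n}g(w)\,\Gamma[\sigma W]^{2F}\,\Gamma[\sigma^KXW]\,d\mu_n(w)=0.
\end{equation}
This holds for $x\in\T^n$, and so by continuation whenever $|\sigma^Kx_i^{\pm1}|<1$.

Replace $(p,q,\sigma)$ by $(\epsilon^{K+1}p,\epsilon^{K+1}q,\epsilon\sigma)$, where $|\epsilon|\leq1$. For $u\in\T$ and $0<i<2K+2$, the function $\Gamma(\sigma^iu)$ is holomorphic in $\epsilon$, with value $1$ at $\epsilon=0$. The densities $d\mu$ are holomorphic too, and at $\epsilon=0$ they become the Weyl measures of the compact symplectic groups. Thus $g$ is holomorphic in $\epsilon$.

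Suppose that $g\neq0$, and let $g_0(w)\epsilon^M$ be its lowest term. In \eqref{eqorth} put $x_i=\xi_i/\sigma^K$, with $0<|\xi_i|<1$ fixed. Divide by $\epsilon^M$ and let $\epsilon\to0$. We find that $g_0$ is orthogonal, for the Weyl measure, to
\[
\prod_{i,j=1}^n\frac1{(1-\xi_iw_j)(1-\xi_i/w_j)}=\prod_{i<j}\frac1{1-\xi_i\xi_j}\sum_{\lambda}s_\lambda(\xi)\,\mathrm{sp}_\lambda(w).
\]
This is the symplectic Cauchy identity, with $\lambda$ running over the partitions with at most $n$ parts. The Schur functions $s_\lambda(\xi)$ are linearly independent, so the continuous Weyl-invariant function $g_0$ is orthogonal to every irreducible character. Therefore $g_0=0$, a contradiction. This proves the theorem for $m=n\geq K(F-1)-1$, by continuation in $T$ and $V$.

\emph{Step 3.} Suppose the theorem holds for $(n,m,k)$, with $m,k\geq1$. Write $T=(t_1)+T'$ and $V=(v_1,v_2)+V'$, and let $\hat T=(t_1/t)+T'$. We let $v_1\to t_1/t$, so that $v_2\to pq/t_1$. Because $F\geq2$, a generic point of this locus lies on no singular hypersurface of the left side. On the right side it lies only on the one given by $v_1\cdot t/t_1=1$.

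The left side tends to $\II_n(\hat T+V')$. On the right we use Lemma \ref{lemres} with $u_0=t/t_1$ and $u_1=v_1$, noting that $\Gamma(t_1v_2)=1/\Gamma(u_0u_1)$. The new parameter $tu_1=t_1$ cancels $v_2$, so the integral becomes $\II_{m-1}(t\bar{\hat T}+V')$. Its coefficient is $\Gamma[T'V']\prod_{j}\Gamma[t^j\Lambda^2T]$ times
\begin{multline*}
\Gamma(t_1^2/t)\,\Gamma[t_1V'+(t_1/t,\,pq/t_1)T']\;\Gamma(t)\,\Gamma\bigl[(t/t_1,\,t_1/t)\bigl(t\bar T'+V'+(pq/t_1)\bigr)\bigr]\\
=\Gamma[t^{-1}t_1V'+t^{-1}t_1T'-t^{K-1}t_1T'].
\end{multline*}
Here we used \eqref{eqrefl}, $pq\bar V'=tV'$ and $pq=t^{K+1}$. The total coefficient is $\Gamma[\hat TV']\prod_j\Gamma[t^j\Lambda^2\hat T]$. So the theorem holds for $(n,m-1,k-1)$.

By \eqref{eqrefl}, the statement is symmetric under $(n,T)\leftrightarrow(m,t\bar T)$, so we can lower $n$ in the same way. Every allowed triple $(n,m,k)$ is reached by such steps from one with $m=n$ large.
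\end{proof}

\section{Some special cases}\label{secspecial}
We first recover van de Bult's theorem, in which $t$ is arbitrary. Take $F=2$ and $m=n$. Then $\Lambda^2T$ consists of three pairs with product $t^2$, so $\prod_j\Gamma[t^j\Lambda^2T]=1$, and \eqref{eqmain} reads
\[
\II_n(T+V)=\Gamma[TV]\,\II_n(t\bar T+V).
\]
Fix $q$, $t$, $T$ and the $v_{2i}$, with $|t|<|t_r|<1$ and $|v_{2i}|<1$. Both sides are holomorphic near $p=0$, and they agree at $p=t^{K+1}/q$ for all large $K$. They therefore agree for all $p$. This is the case $m=n$ of \cite[Theorem 3.1]{vdB}, and its other cases follow by the limit taken there.

Next we specialize the pairs. The duplication formula that we use is the standard device for reaching orthogonal groups \cite{DO,SV2}.

\begin{cor}\label{corso}
Let $t^{K+1}=pq$, $F\geq2$, $\Pi T=t^{F+m-n}$ and $|t|<|t_r|<1$. Let $S\subset\{0,\dots,K-1\}$, $\omega$ and $m+n$ be given by one row of the table
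\[
\begin{array}{llll}
K&S&\omega(z)&m+n\\ \hline
\text{odd}&\text{the odd numbers}&\Gamma(tz^{\pm2})&KF-2\\
\text{any}&\text{all numbers}&\Gamma(z^{\pm2})\Gamma(tz^{\pm2})&K(F+2)\\
\text{odd}&\text{the even numbers}&\Gamma(z^{\pm2})&KF+2.
\end{array}
\]
Then, with unit circles as contours,
\begin{multline*}
\int\Gamma[t\Lambda^2Z+TZ]\prod_{i=1}^n\omega(z_i)\,d\mu_n(z)\\
=\prod_{j=0}^{K-1}\Gamma[t^j\Lambda^2T]\prod_{j\in S}\prod_{r=1}^{2F}\Gamma(t^jt_r^2)\int\Gamma[t\Lambda^2W+t\bar TW]\prod_{i=1}^m\omega(w_i)\,d\mu_m(w).
\end{multline*}
\end{cor}
\begin{proof}
Let $E=(\pm1,\pm\sqrt p,\pm\sqrt q,\pm\sqrt{pq})$, so that $\Gamma[uE]=\Gamma(u^2)$. Take $V=\sum_{j\in S}\sigma^jE$. Since $S$ is stable under $j\mapsto K-1-j$, this list consists of $4|S|$ pairs with product $s$. We have
\[
\Gamma[VZ]=\prod_i\prod_{j\in S}\Gamma(t^jz_i^{\pm2})=\prod_i\omega(z_i),
\]
because the factors with $j\geq2$ cancel under $j\mapsto K+1-j$. Now apply Theorem \ref{thmmain}.

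If $0\in S$, first replace the entries $\pm1$ by $\pm\eta$, adjusting their partners, and let $\eta\uparrow1$. The double zeros of $d\mu$ at $z_i=\pm1$ keep the integrands bounded, so we may pass to the limit.
\end{proof}

The first and third rows are the identities predicted by the Leigh--Strassler dualities for $Sp(2n)$ and $SO(2n)$ with an adjoint field. The second is the one predicted by Intriligator's duality for $SO(2n)$ with a symmetric tensor. In each case there are $2F$ fields in the defining representation.

\section{The transformation of type $A$}\label{secA}

\begin{thm}\label{thmA}
Let $K\geq1$, $F\geq2$ and $k,m,n\geq0$. Let $a$ and $b$ have $F$ entries each, and let $x$ have $k$ entries. Suppose that
\[
t^{K+1}=pq,\qquad m+n=k+KF,\qquad \Pi a\,\Pi b=t^{F+m-n},
\]
and put
\[
C=s^{-m}t^{F\binom K2}(\Pi a)^K\,\Pi x,\qquad P=\Gamma[bx+sa\bar x]\prod_{j=0}^{K-1}\Gamma[t^jab].
\]
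Then for every $\ell\in\mathbb Z$ we have the identity of meromorphic functions
\begin{equation}\label{eqA}
J_n^\ell(a+x,\ b+s\bar x)=P\,C^\ell\,J_m^\ell(t\bar a+s\bar x,\ t\bar b+x).
\end{equation}
\end{thm}

For $n\geq1$ and $\xi\in\T$, let $I_n(A,B;\xi)$ be the average of $\Phi$ over $\{z\in\T^n:\Pi z=\xi\}$. This is the usual $A_{n-1}$ integral, and its Fourier coefficients in $\xi$ are the $J_n^\ell$. The theorem therefore gives the following.

\begin{cor}\label{corKS}
If moreover $m,n\geq1$, $|t|<|a_r|,|b_r|<1$, $|s|<|x_j|<1$ and $|C|=1$, then
\[
I_n(a+x,\,b+s\bar x;\,\xi)=P\,I_m(t\bar a+s\bar x,\,t\bar b+x;\,\xi/C).
\]
\end{cor}

For $k=0$, this is the equality of the indices of the Kutasov--Schwimmer dual theories with gauge groups $SU(n)$ and $SU(KF-n)$. The conditions on the moduli can be met exactly when $|m-n|<F$, which is the range in which all quarks have positive $R$-charge. Outside this range we claim only the form \eqref{eqA}.

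We prepare the proof with three lemmas. In them $t$ is not tied to $pq$, and $A$ and $B$ are lists with $L$ entries each.

Put $(u)_d=\Gamma(q^du)/\Gamma(u)$ for $d\in\mathbb Z$. A list or a formal difference in the argument of $(\cdot)_d$ or $\theta$ is expanded as for $\Gamma[\cdot]$. A tilde denotes the exchange of $p$ and $q$. For $d\in\N^n$ let $|d|=\sum_i d_i$ and
\begin{equation}\label{eqrho}
\phi_d(z)=\frac{\Phi(q^dz)}{\Phi(z)}=\prod_{i\neq j}\frac{(tz_i/z_j)_{d_i-d_j}}{(z_i/z_j)_{d_i-d_j}}\prod_j(A/z_j)_{-d_j}(Bz_j)_{d_j}.
\end{equation}
For $\nu\in\N^L$ with $|\nu|=n$, let $X_\nu$ consist of the strings $A_r,A_rt,\dots,A_rt^{\nu_r-1}$, and let $U_\nu=(A_rt^{\nu_r})_r$. Then $A=U_\nu+(1-t)X_\nu$. For generic parameters, $\phi_d$ is regular at $z=X_\nu$, and substituting this expression for $A$ gives
\begin{equation}\label{eqrho2}
\phi_d(z)=\prod_{i,j}\frac{(q^{-d_j}tz_i/z_j)_{d_i}}{(q^{-d_j}z_i/z_j)_{d_i}}\prod_j(q^{-d_j}H/z_j)_{d_j},\qquad z=X_\nu,\quad H=pq\bar B-U_\nu.
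\end{equation}
For arbitrary $z$ and $H$, let $w_D(z;H)$ denote the sum of the right side of \eqref{eqrho2} over $|d|=D$.

\begin{lemma}\label{lembox}
There are meromorphic functions $c_\lambda(U)$, indexed by $L$-tuples of partitions $\lambda$ and independent of $A$, $B$ and $\nu$, with the following property. Put
\[
W_D(U;A,B)=\sum_{|\lambda|=D}c_\lambda(U)\prod_{r=1}^L\ \prod_{(i,j)\in\lambda^{(r)}}\theta\bigl(U_rt^{-i}q^{j-1}(t\bar A+B)\bigr).
\]
Then $\sum_{|d|=D}\phi_d(X_\nu)=W_D(U_\nu;A,B)$ for every $\nu$. The $c_\lambda$ are regular at generic points with $t^{K+1}=pq$.
\end{lemma}
\begin{proof}
Write $U=U_\nu$. The product \eqref{eqrho2} vanishes unless $d$ weakly increases along each string. In that case the exponents of the points $U_r/t,U_r/t^2,\dots$ form a partition $\lambda^{(r)}$, of length $l_r\leq\nu_r$.

The factors of \eqref{eqrho2} in which $z_j$ runs over the points of the $r$th string with $d_j=0$ telescope to
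\[
\prod_i\frac{(tz_i/A_r)_{d_i}}{(t^{l_r+1}z_i/U_r)_{d_i}}.
\]
The factors involving $B$ are $\prod_j(Bz_j)_{d_j}$. Together, the factors involving $A$ and $B$ give the displayed theta functions. Everything else depends only on $\lambda$ and $U$, and this defines $c_\lambda$. Partitions with $l_r>\nu_r$ contribute nothing to $W_D$, since the box $(\nu_r+1,1)$ gives $\theta(1)=0$.

For the last claim, take $\nu_r\geq l_r$ and use \eqref{eqrho}. The denominators that involve only one string have the form $\theta(g^{\pm1})$, where $g=t^iq^j$ with $i,j\geq0$ not both zero. So do the factors $\theta(U_rt^{1-i}q^{j-1}/A_r)$ that we divide by to obtain $c_\lambda$. Such a $g$ is not a power of $p$ when $t^{K+1}=pq$ and $p,q$ are multiplicatively independent.
\end{proof}

Let $\cP=At^\N p^\N q^\N$. Surround each $\zeta\in\cP$ under consideration by a small circle $|z/\zeta-1|=\delta_\zeta$, where $\delta_\zeta<\delta_{g\zeta}$ for $g=p,q,t$. For $\zeta\in\cP^n$, let $I(\zeta)$ be the integral of the integrand of $J_n^\ell$ over the corresponding product of circles.

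\begin{lemma}\label{lemlocal}
Let the parameters be generic subject to $t^{2n}\,\Pi A\,\Pi B=(pq)^L$. The sum of $I(\zeta)$ over all $\zeta$ with $\Pi\zeta=\xi$ is
\begin{equation}\label{eqlocal}
\xi^\ell\sum t^{2DE}\,\Gamma[U_\nu\bar X_\nu+BX_\nu]\,W_D(U_\nu;A,B)\,\tilde W_E(U_\nu;A,B),
\end{equation}
summed over the triples $(\nu,D,E)$ with $q^Dp^E\,\Pi X_\nu=\xi$.
\end{lemma}
\begin{proof}
For integers $d$ and $e$ we have
\[
\Gamma(uq^dp^e)\Gamma(u)=(-u)^{-de}p^{-d\binom e2}q^{-e\binom d2}\,\Gamma(uq^d)\Gamma(up^e).
\]
Apply this to each factor of $\Phi$, with $d,e\in\N^n$. By the balancing condition, the factors involving $A$ and $B$ contribute $t^{2n\sum_i d_ie_i}$. The others contribute $t^{-\sum_{i,j}(d_i-d_j)(e_i-e_j)}$. Hence
\begin{equation}\label{eqfactor}
\Phi(q^dp^ez)=t^{2|d||e|}\,\Phi(q^dz)\,\tilde\phi_e(z)=t^{2|d||e|}\,\Phi(z)\,\phi_d(z)\,\tilde\phi_e(z).
\end{equation}

Say that the point $A_rt^ip^eq^d$ has level $(r,i)$. We integrate the variables in order of increasing $i$. By the choice of radii, the poles caused by variables of higher level lie outside the circle being integrated over.

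Suppose inductively that each lower level contains at most one variable. If $i>0$ and level $(r,i-1)$ is empty, then there is no pole at level $(r,i)$. Otherwise the poles at that level are simple and lie at $\eta q^\N p^\N$. Here $\eta=A_r$ if $i=0$, and if $i>0$ then $\eta$ is $t$ times the point of level $(r,i-1)$.

Suppose that two variables, say $z_1$ and $z_2$, lie at $\eta q^{d_1}p^{e_1}$ and $\eta q^{d_2}p^{e_2}$. Use the first form of \eqref{eqfactor}, with $d$ and $e$ supported on these two indices. The factor $\Phi(q^dz)$ vanishes on $z_1=z_2$, and $(z_1-z_2)\tilde\phi_e(z)$ is regular at $z_1=z_2=\eta$. Exchanging $e_1$ and $e_2$ amounts to exchanging $z_1$ and $z_2$ in $\tilde\phi_e$. It therefore changes the sign of the double residue, identically in the remaining variables. It also preserves $\Pi\zeta$. So all terms with two variables on the same level cancel.

What remains are the $n!$ orderings of the points $q^dp^eX_\nu$. At $z=X_\nu$, exactly $n$ of the gamma functions in $\Phi$ have a pole, and each contributes $1/\kappa$ to the residue. Since $A=U_\nu+(1-t)X_\nu$, the others multiply to $\Gamma[U_\nu\bar X_\nu+BX_\nu]$. The second form of \eqref{eqfactor} and Lemma \ref{lembox} now give \eqref{eqlocal}.
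\end{proof}

The next lemma starts from a finite sum identity of the kind found by Langer, Schlosser and Warnaar \cite{LSW}, which we extract from Theorem \ref{thmRR}. We extend it by specializing to strings, a standard method used for example in \cite{KN}.

\begin{lemma}\label{lemdual}
If $(pq)^L\,\Pi A=\Pi B\,(\Pi U)^2$, then $W_D(U;A,B)=W_D(pq\bar U;B,A)$.
\end{lemma}
\begin{proof}
Consider $J_n^\ell(x,s\bar x)$ for generic $t$ and generic $x$ in the unit disc. Take for $\Omega$ a disc $|z|<R$ together with small discs around the points of $\cP$ outside it. As $\ell\to+\infty$, the integral equals the sum of \eqref{eqlocal} over $|\xi|>R$, up to $O(R^\ell)$. Only terms with all $\nu_r\leq1$ survive, because $\Gamma(st)=0$.

Split $x=X+Y$ into two lists of $n$ entries, and compare the coefficients of $(q^D\Pi X)^\ell$ on the two sides of Theorem \ref{thmRR}. Both contain the nonzero factor $\Gamma[(1-t)Y\bar X]$, and we obtain
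\begin{equation}\label{eqlsw}
w_D(X;(t-1)Y)=w_D(s\bar Y;(t-1)s\bar X).
\end{equation}

Now let $U$ be generic and let $\nu,\mu\in\N^L$ with $|\nu|=|\mu|$. Put $A_r=U_rt^{-\nu_r}$ and $pq/B_r=U_rt^{\mu_r}$. In \eqref{eqlsw} take $X=X_\nu$, and let $Y$ consist of the strings $U_r,\dots,U_rt^{\mu_r-1}$. No denominator vanishes for generic $t$. We have
\[
(t-1)Y=pq\bar B-U,\qquad (t-1)s\bar X=pq\bar A-pq\bar U,
\]
and $s\bar Y$ consists of the strings $B_r,\dots,B_rt^{\mu_r-1}$. By \eqref{eqrho2} and Lemma \ref{lembox}, equation \eqref{eqlsw} is the claim for these $A$ and $B$.

Regard $B_L$ as determined by the other parameters. Under $(A_r,B_{r'})\mapsto(pA_r,pB_{r'})$, both sides of the claim are multiplied by $(t/pA_rB_{r'})^D$. Their difference is thus a holomorphic theta function of each of $A_1,\dots,A_L,B_1,\dots,B_{L-1}$. For fixed values of the other free exponents it vanishes at $A_1=U_1t^{-\nu_1}$ for all large $\nu_1$, and hence for all $A_1$. Treating the other variables in turn proves the claim for generic $t$. It then holds meromorphically in $t$.
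\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Write $A=a+x$ and $B=b+s\bar x$, and mark the data of the right side of \eqref{eqA} with primes. Fix generic parameters satisfying the hypotheses, and put $h=K+1$. Multiply $p$ and $q$ by $\epsilon^h$, $t$ by $\epsilon^2$, $x$ by $\epsilon^K$, $a$ and $b$ by $\epsilon$, and $b_1$ by a further $\epsilon^{2(m-n)}$. This preserves the hypotheses. We call the exponent of $\epsilon$ in a quantity its \emph{order}. We will show that both sides of \eqref{eqA} are meromorphic in $\epsilon^{1/2}$ at $0$ and agree to all orders. The theorem then follows by continuation to $\epsilon=1$.

\emph{Step 1: decay.} Let $\rho\in\frac12+\N$ be large. Take for $\Omega$ the union of the disc $|z|<|\epsilon|^\rho$ and the discs $|z/\zeta-1|<\delta_\zeta$ around the points $\zeta\in\cP$ of order less than $\rho$. The $\delta_\zeta$ are small, independent of $\epsilon$, and strictly increasing with the order. For small $\epsilon$ this set is admissible. It writes $J_n^\ell(A,B)$ as a finite sum of integrals over products of circles.

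In each term, $z_i$ has an order $o_i\geq1$. After rescaling $z_i$ by $\epsilon^{o_i}$, the contour is independent of $\epsilon$, and no linear factor in the denominator of the integrand has a vanishing leading coefficient on it. So the term is meromorphic in $\epsilon^{1/2}$ at $0$, and we can bound its order from the product formula.

If $u$ has order $o$, the product formula assigns to $\Gamma(u)$ the order
\[
\gamma(o)=\sum_{d,e\geq0}\Bigl(\min\bigl(0,(d+e+2)h-o\bigr)-\min\bigl(0,(d+e)h+o\bigr)\Bigr)=-\frac{(o-h)^3}{6h^2}+O(1+|o|).
\]
Let $\alpha_r$ and $\beta_r$ be the orders of $A_r$ and $B_r$. The hypotheses give $t^{2n}\,\Pi A\,\Pi B=(pq)^{F+k}$, so $\sum_r(2h-\alpha_r-\beta_r)=4n$. With $|o|=\sum_io_i$, the order of the term is at least
\begin{multline*}
\sum_{i\neq j}\bigl(\gamma(2+o_i-o_j)-\gamma(o_i-o_j)\bigr)+\sum_{i,r}\bigl(\gamma(\alpha_r-o_i)+\gamma(\beta_r+o_i)\bigr)+\ell|o|\\
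=\frac2{h^2}\Bigl(n\sum_io_i^2-\sum_{i<j}(o_i-o_j)^2\Bigr)+O(|o|)=\frac{2|o|^2}{h^2}+O(|o|).
\end{multline*}
The implied constant does not depend on $\rho$. Let $\Sigma_\rho$ be the sum of the terms with $|o|<\rho$; in these, all variables lie on small circles. Then, for large $\rho$,
\[
J_n^\ell(A,B)=\Sigma_\rho+O(\epsilon^{\rho^2/h^2}).
\]
The same argument applies to $J_m^\ell(A',B')$.

\emph{Step 2: the residues.} Keeping the contours fixed, move $t$ and $B$ slightly to generic values with $t^{2n}\,\Pi A\,\Pi B=(pq)^{F+k}$. The sum $\Sigma_\rho$ varies holomorphically. Each disc now contains finitely many distinct points of $\cP$, and by Cauchy's theorem we may replace it by smaller discs around these points. By Lemma \ref{lemlocal}, $\Sigma_\rho$ is the sum of \eqref{eqlocal} over the $\xi$ of order less than $\rho$.

By Lemma \ref{lembox}, we can return to the original parameters term by term. The factor $\Gamma[U_\nu\bar X_\nu+BX_\nu]$ contains $\Gamma(t)\cdots\Gamma(t^{\nu_r})$, so it vanishes if some $\nu_r>K$. If $A_r$ is an entry of $x$ and $\nu_r>1$, it contains $\Gamma(st)=0$. The surviving $\nu$ thus have $\nu_r\leq K$ for the entries of $a$, and $\nu_r\leq1$ for the entries of $x$. The same holds on the primed side.

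\emph{Step 3: matching.} Define $\nu'_r=K-\nu_r$ for the entries of $a$, and $\nu'_r=1-\nu_r$ for the entries of $x$. This is a bijection between the surviving indices of the two sides. Write $X=X_\nu$ and $U=U_\nu$, and let $Y$ be the complement of $X$ in the list
\[
\Theta=x+a+ta+\dots+t^{K-1}a,
\]
which has $m+n$ entries. Using $s=t^K$ we find
\[
X'=s\bar Y,\qquad U'=pq\bar U,\qquad \Pi X=C\,\Pi X',\qquad t\bar A'+B'=t\bar B+A.
\]
The function $W_D(U;A,B)$ depends on $A$ and $B$ only through $t\bar A+B$. So Lemma \ref{lemdual} gives
\[
W_D(U;A,B)=W_D(pq\bar U;B,A)=W_D(U';A',B'),
\]
and likewise for $\tilde W_E$.

It remains to compare the gamma factors. We have $U=sa+tx+(1-t)Y$, so \eqref{eqrefl} gives the first of the identities
\begin{align*}
\Gamma[U\bar X+BX]&=\Gamma[(1-t)Y\bar X+(b-t\bar a)X],\\
\Gamma[U'\bar X'+B'X']&=\Gamma[(1-t)Y\bar X-(b-t\bar a)Y].
\end{align*}
The second is the first one for the primed data, followed by \eqref{eqrefl}. All gamma functions here are finite and nonzero. The ratio of the two expressions is $\Gamma[(b-t\bar a)\Theta]$. This equals $P$, because $\prod_{j=1}^K\Gamma[t^ja\bar a]=1$ and $\Gamma[-t\bar ax]=\Gamma[sa\bar x]$.

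Hence the term $(\nu,D,E)$ on the left of \eqref{eqA} equals $PC^\ell$ times the term $(\nu',D,E)$ of $J_m^\ell(A',B')$. Since $P$ and $C$ have finite order and $\rho$ is arbitrary, the two sides agree to all orders.
\end{proof}

\end{document}
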